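\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\cE{\mathcal E}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\ov{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}}

\begin{document}

\title[Gibbs measure dynamics beyond the quintic NLS]
{Gibbs measure dynamics on the line beyond the quintic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

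\begin{abstract}
We study the defocusing equation $i\partial_tu+\partial_x^2u=|u|^{p-1}u$ on
the real line, with data distributed according to the translation invariant
Gibbs measure. Strong solutions were constructed by Bourgain for $p=3$ and by
Bringmann and Staffilani for $3\le p\le5$. The logarithmic Gronwall argument
behind these results stops exactly at $p=5$. We go past this threshold. If
$5<p\le\frac{28}5$, the whole sequence of periodic solutions converges almost
surely, at a polynomial rate, as the period tends to infinity. The limit is the
only solution whose law at each time is the Gibbs measure, and it defines a
measure preserving flow. The proof combines the invariance of the measure with
a localized interaction Morawetz identity, which shows that the large peaks of
a solution are short-lived. The range $p>\frac{28}5$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

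\subsection{Motivation}
Since the works \cite{LRS,B94}, invariant Gibbs measures have served to
construct global solutions of Hamiltonian PDE's on bounded domains. Statistical
mechanics, however, is concerned with the infinite volume limit. A typical
configuration is then unbounded and has infinite mass and energy. For a
Schr\"odinger equation there is no finite speed of propagation either, so the
large values of the field far away may influence the solution near the origin.

As on bounded domains, there are three questions of increasing strength: the
existence of weak solutions, their uniqueness, and the existence of a flow. For
the defocusing NLS on the line, the last two have so far been answered only up
to the mass-critical power. Our aim is to answer them in a range of
mass-supercritical powers.

\subsection{The equation and its Gibbs measures}
We consider
\begin{equation}\label{NLS}
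i\partial_tu+\partial_x^2u=F(u),\qquad F(u)=|u|^{p-1}u,\qquad
(t,x)\in\R\times\R,
\end{equation}
with a real exponent $p\ge3$. By a \emph{solution} we mean a continuous
function on $\R^2$ which satisfies \eqref{NLS} in the sense of distributions.

For $L\ge2$, let $\gamma_L$ be the law of the $L$-periodic random function
$$
\sum_{n\in\Z}\frac{g_n\,e^{2\pi inx/L}}{\sqrt{L(1+(2\pi n/L)^2)}},
$$
where the real and imaginary parts of the $g_n$ are independent standard
Gaussian variables. The periodic Gibbs measure is
$$
d\mu_L(\phi)=Z_L^{-1}\exp\Big(-\frac1{p+1}\int_0^L|\phi|^{p+1}dx\Big)
d\gamma_L(\phi).
$$
We regard it as a probability measure on $C(\R;\C)$, with the topology of
locally uniform convergence. The periodic problem has a flow $\Phi_L(t)$,
defined $\mu_L$-almost everywhere, which preserves $\mu_L$ (see \cite{B94} and
Lemma~\ref{periodic} below). As $L\to\infty$, the measures $\mu_L$ converge to
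a translation invariant measure $\mu=\mu_\infty$, the infinite volume Gibbs
measure. It is described in Section~\ref{ss:prob}.

For $2\le L\le\infty$, we call \emph{equilibrium solution for $\mu_L$} a random
solution $u$ of \eqref{NLS} such that $u(t)$ has law $\mu_L$ for every
$t\in\R$.

\subsection{Weak solutions and the quintic threshold}
Equilibrium solutions for $\mu$ can be obtained by compactness, with no upper
bound on $p$. We refer to \cite{B00,BS}, and to \cite{BTT,CdS} for the method
in related settings. This argument extracts a subsequence, and it does not show
that $u(t)$ is determined by $u(0)$. Bourgain \cite{B00} proved that it is so
determined when $p=3$. Bringmann and Staffilani \cite{BS} proved the almost
sure convergence of the periodic solutions for $3\le p\le5$. To our knowledge,
no such result was known for any $p>5$.

Let us recall informally where the threshold comes from. A peak of height $a$
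and width $a^{-(p-1)/2}$ has energy $a^{(p+3)/2}$. On an interval of length
$e^\lambda$, a typical field therefore reaches the height $\lambda^{2/(p+3)}$,
and the matching upper bound is the main estimate of \cite{BS}. By invariance,
the same is true at each time. If two solutions agree initially on this
interval, the error coming from the exterior has size $e^{-c\lambda}$, while
Gronwall's lemma gives the amplification factor
\begin{equation}\label{naive}
\exp\Big(C\int_0^T\|u(t)\|^{p-1}_{L^\infty([-e^\lambda,e^\lambda])}dt\Big)
\approx\exp\Big(CT\lambda^{\frac{2(p-1)}{p+3}}\Big).
\end{equation}
The error can beat this factor only when $p\le5$. Better tail estimates cannot
help, because the peaks are really there.

\subsection{Convergence of the periodic solutions}
Our first result shows that the convergence persists beyond this threshold.

\begin{theorem}\label{thm1}
Assume that $3\le p\le\frac{28}5$. Let $\phi$ and $\phi_L$, $L=2,3,\dots$, be
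random variables with laws $\mu$ and $\mu_L$ such that, almost surely,
$\phi_L=\phi$ on $[-L/4,L/4]$ for all large $L$. Then the whole sequence
$u_L(t)=\Phi_L(t)\phi_L$ converges almost surely, locally uniformly on $\R^2$,
to an equilibrium solution $u$ for $\mu$ with $u(0)=\phi$. More precisely,
almost surely, for every $T>0$,
\begin{equation}\label{rate}
\sup_{|t|\le T,\ |x|\le L/25}|u_L(t,x)-u(t,x)|=O\big(L^{-1/40}\big),
\qquad L\to\infty.
\end{equation}
\end{theorem}

Initial data with the required property exist by Lemma~\ref{equiv}. For
$p\le5$ the convergence is due to \cite{BS}. We include this range because it
requires no extra work.

\subsection{Strong solutions}
The limit in Theorem~\ref{thm1} is unique and has the flow property.

\begin{theorem}\label{thm2}
Assume that $3\le p\le\frac{28}5$. There exist a Borel set
$\Sigma\subset C(\R;\C)$ with $\mu(\Sigma)=1$ and Borel maps
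$\Phi(t):\Sigma\to\Sigma$, $t\in\R$, with the following properties.
\begin{enumerate}
\item For every $\phi\in\Sigma$, the function $(t,x)\mapsto(\Phi(t)\phi)(x)$ is
a solution of \eqref{NLS} with initial datum $\phi$.
\item $\Phi(t)\Sigma=\Sigma$ and $\Phi(t_1)\circ\Phi(t_2)=\Phi(t_1+t_2)$ for
all $t,t_1,t_2\in\R$.
\item Each $\Phi(t)$ preserves $\mu$.
\item If $u$ is any equilibrium solution for $\mu$, then almost surely
$u(0)\in\Sigma$ and $u(t)=\Phi(t)u(0)$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

Since $C(\R;\C)$ is separable and metrizable, Poincar\'e's recurrence theorem
applies.

\begin{corollary}
Let $3\le p\le\frac{28}5$ and $t\in\R$. For $\mu$-almost every $\phi$ there are
integers $n_k\to\infty$ such that $\Phi(n_kt)\phi\to\phi$ locally uniformly on
$\R$.
\end{corollary}

We follow the scheme of Bourgain and Bulut \cite{BB1,BB2}, in the form given to
it by Sun and Tzvetkov \cite[Section 7]{ST}. The invariance of the measure
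provides bounds of logarithmic size for the nonlinear solutions. These are
inserted in a difference estimate on short time intervals, and a polynomially
small error absorbs the accumulated growth. The arguments of \cite{B00,BS} are
of the same nature. To pass the threshold we add two ingredients.

The first is that peaks do not last. We prove that, with probability
$1-e^{-2\lambda}$,
\begin{equation}\label{key}
\int_J\|u(t)\|_{L^\infty(B)}^{p-1}\,dt\le|J|\,\lambda^{1-c}
\end{equation}
for all time intervals $J\subset[-T,T]$ of length $\lambda^{-3/5}$ and all
intervals $B\subset[-e^\lambda,e^\lambda]$ of length $e^{\sqrt\lambda}$. This
is a dynamical fact: at a given time, the integrand is much larger than
$\lambda$ for some $B$. We derive it from the one dimensional interaction
Morawetz identity of Planchon and Vega \cite{PV} and Colliander, Grillakis and
Tzirakis \cite{CGT}; see \cite{IT} for other localized versions. As our
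solutions have infinite local energy, we apply the identity to a mollified
solution and control the error with the commutator estimate of Constantin, E
and Titi \cite{CET}. We can afford to do so only in the few places visited by a
peak. These are counted with a mollified local energy, in the spirit of the
$I$-method \cite{CKSTT}.

The second ingredient shows that the growth of the difference of two solutions
is governed by the left side of \eqref{key}, with the supremum over $B$ taken
\emph{after} the time integration, unlike in \eqref{naive}. Low frequencies do
not travel far enough to visit distant peaks. High frequencies do, but they are
not amplified, as we show by a normal form in the sense of \cite{Sh}.

\begin{remark}
We do not reach all powers. The case $p>\frac{28}5$, and in particular the
septic equation, is left open. The upper bound on $p$ is used only in
Proposition~\ref{peaks}. The value $\frac{28}5$ is not optimized, but the proof
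of that proposition needs $p-1<\frac{p+7}2$ in any case, so it cannot cover
large $p$.
\end{remark}

The plan of the paper is the following. Section~\ref{s:prel} contains
elementary inequalities and estimates on the Gibbs measures. In
Section~\ref{s:peaks} we prove the deterministic form of \eqref{key}, and in
Section~\ref{s:lin} the localized estimate for the linearized equation.
Theorem~\ref{thm1} is proved in Section~\ref{s:conv} and Theorem~\ref{thm2} in
Section~\ref{s:flow}.

\section{Preliminaries}\label{s:prel}

Constants $c,C$ and implicit constants may depend on $p$. They never depend on
$\lambda$, nor on $L$ except in Section~\ref{ss:per}.

\subsection{Calculus inequalities}

\begin{lemma}\label{GN}
Let $I$ be a compact interval, $f\in C^1(I;\C)$ and $a=\max_I|f|$. If
$|I|\,a^{(p-1)/2}\ge1$, then
$$
a^{\frac{p+3}2}\lesssim\int_I\big(|f'|^2+|f|^{p+1}\big),\qquad
a^{\frac{p+7}2}\lesssim\int_I\big(|(|f|^2)'|^2+|f|^{p+3}\big).
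$$
\end{lemma}

\begin{proof}
If $|f|\ge a/2$ on $I$, the terms without derivatives give both bounds.
Otherwise there is a subinterval on which $|f|\ge a/2$ and $|f|$ takes the
values $a/2$ and $a$. We integrate over it, using that the integrands are at
least $2|f|^{(p+1)/2}|f'|$ and $2|f|^{(p+3)/2}|(|f|^2)'|$ respectively.
\end{proof}

Fix $\eta\in C_c^\infty((-1,1))$ with $\eta\ge0$ and $\int\eta=1$. For $K\ge1$
and a continuous function $f$, set
\begin{gather*}
S_Kf=K\eta(K\,\cdot)*f,\qquad \cC_K(f)=S_KF(f)-F(S_Kf),\\
\omega_Kf(x)=\sup_{|y|\le1/K}|f(x+y)-f(x)|.
\end{gather*}
If $u$ is a solution, then $S_Ku$ is $C^1$ in $t$ with values in
$C^\infty(\R)$, and
\begin{equation}\label{moll}
i\partial_tS_Ku+\partial_x^2S_Ku=F(S_Ku)+\cC_K(u).
\end{equation}
The last bound of the next lemma is the commutator estimate of \cite{CET}.

\begin{lemma}\label{comm}
Write $\omega=\omega_Kf$. Then, pointwise and for $i=1,2$,
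$$
|f-S_Kf|\le\omega,\qquad|\partial_x^iS_Kf|\lesssim K^i\omega,\qquad
|\cC_K(f)|\lesssim(|S_Kf|+\omega)^{p-2}\omega^2.
$$
\end{lemma}

\begin{proof}
The first two bounds follow from $\int\eta=1$ and $\int\eta'=\int\eta''=0$. For
the third, put $z=S_Kf(x)$ and $\zeta(y)=f(x-y)-z$. Then $|\zeta(y)|\le2\omega$
for $|y|\le1/K$, and $\int\eta(Ky)\zeta(y)dy=0$. Hence
$$
\cC_K(f)(x)=\int K\eta(Ky)\big[F(z+\zeta(y))-F(z)-dF(z)\zeta(y)\big]dy.
$$
Since $F$ is $C^2$ with $|d^2F(z)|\lesssim|z|^{p-2}$, Taylor's formula
concludes the proof.
\end{proof}

\subsection{Probabilistic estimates}\label{ss:prob}
On $L^2(\C)=L^2(\R^2)$, consider
$$
\mathcal H=-\tfrac12\Delta+U,\qquad
U(z)=\tfrac12|z|^2+\tfrac1{p+1}|z|^{p+1}.
$$
This operator has discrete spectrum. Its lowest eigenvalue $E_0$ is simple, and
the normalized ground state $\Omega>0$ is bounded and decays exponentially. For
$I=[x_0,x_1]$, let $\mathcal W_I$ be the measure on $C(I;\C)$ under which
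$\phi(x_0)$ is distributed according to Lebesgue measure and $\phi-\phi(x_0)$
is an independent standard planar Brownian motion. The measure $\mu$ is defined
by its restrictions to intervals,
\begin{equation}\label{mu}
d\mu|_I=\Omega(\phi(x_0))\,\Omega(\phi(x_1))
\exp\Big(E_0|I|-\int_IU(\phi)dx\Big)d\mathcal W_I.
\end{equation}
These are consistent by the Feynman--Kac formula, for which we refer to
\cite{Simon}.

\begin{lemma}\label{equiv}
If $2\le L<\infty$ and $|I|\le L/2$, then $\mu_L|_I$ has density $1+O(e^{-cL})$
with respect to $\mu|_I$, uniformly on $C(I;\C)$. In particular $\mu_L\to\mu$
weakly, and random variables as in Theorem~\ref{thm1} exist.
\end{lemma}

\begin{proof}
Let $k_y(z,z')=e^{yE_0}e^{-y\mathcal H}(z,z')/(\Omega(z)\Omega(z'))$. By the
Feynman--Kac formula, the density in question is
$$
k_{L-|I|}(\phi(x_0),\phi(x_1))\Big/\int k_L(z,z)\Omega(z)^2dz.
$$
We use the intrinsic ultracontractivity theorem of Davies and Simon
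\cite[Section 6]{DS}: if the potential is comparable at infinity to $|z|^b$
with $b>2$, then $k_y$ is bounded for each $y>0$. Thus the Markov semigroup
with kernel $k_y$ on $L^2(\Omega^2dz)$ maps $L^1$ to $L^2$ and $L^2$ to
$L^\infty$ at time $1/3$. Together with the spectral gap, this gives
$\sup|k_y-1|\lesssim e^{-cy}$ for $y\ge1$, and the first claim follows.

The restrictions of $\mu$ and $\mu_L$ to $[-L/4,L/4]$ are therefore at distance
$O(e^{-cL})$ in total variation. Hence there is a coupling $(\phi,\phi_L)$ of
$\mu$ and $\mu_L$ for which the two functions agree on this interval with
probability $1-O(e^{-cL})$. We take the $\phi_L$ conditionally independent
given $\phi$ and apply the Borel--Cantelli lemma.
\end{proof}

From now on $\lambda$ is a large integer, and
\begin{equation}\label{param}
\ell=\lambda^{-1/5},\qquad m=\lceil\lambda^{14/25}\rceil,\qquad
N=\frac m\ell\sim\lambda^{19/25},\qquad\tau=\lambda^{-3/5}.
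\end{equation}
We cut the line into \emph{cells} $I_k=[k\ell,(k+1)\ell]$, and each cell into
$m$ intervals $I_{k,i}$ of length $1/N$. The local energy of $\phi$ is
replaced by the finite quantity
$$
\cE_k(\phi)=\int_{I_k}|\phi|^{p+1}dx+N\sum_{i=1}^m(\osc_{I_{k,i}}\phi)^2,
$$
where $\osc_I\phi=\sup_{x,y\in I}|\phi(x)-\phi(y)|$. Its typical size is $m$.
The next lemma bounds the total excess over this value. A \emph{block} is a
finite set of consecutive integers.

\begin{lemma}\label{excess}
There is a constant $C_1$ such that, for $2\le L\le\infty$ and every block
$\cK$ with $\#\cK\le e^m$ and $\ell\,\#\cK\le L/2$,
$$
\mu_L\Big(\sum_{k\in\cK}(\cE_k-C_1m)_+>C_1\lambda\Big)\lesssim e^{-5\lambda}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{equiv} it is enough to consider $\mu$. Let $W$ be a planar
Brownian motion. Choose $0<c\le\frac1{p+1}$ such that
$b:=\E\exp(c(\osc_{[0,1]}W)^2)$ is finite. For $\cS\subset\cK$, formula
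\eqref{mu} and the Markov property of $W$ give
$$
\E_\mu\exp\Big(c\sum_{k\in\cS}\cE_k\Big)
=\Big\langle\Omega,\prod_{k\in\cK}T_k\,\Omega\Big\rangle_{L^2(\C)},
$$
where the product is ordered. If $k\notin\cS$, then
$T_k=e^{-\ell(\mathcal H-E_0)}$ has norm one. If $k\in\cS$, the inequality
$c|z|^{p+1}\le U(z)$ yields
$$
|T_kf(z)|\le e^{E_0\ell}\,\E\Big[\exp\Big(cN\sum_{i=1}^m
(\osc_{I_{0,i}}W)^2\Big)|f(z+W(\ell))|\Big].
$$
By Minkowski's inequality, independence of the increments and scaling,
$\|T_k\|\le e^{E_0\ell}b^m\le e^{Cm}$. Thus
$\E_\mu\exp(c\sum_{\cS}\cE_k)\le e^{Cm\#\cS}$.

Now take $C_1$ with $cC_1\ge C+5$. We use $e^{x_+}\le1+e^x$ and expand the
product over $k$ to get
$$
\E_\mu\exp\Big(c\sum_{k\in\cK}(\cE_k-C_1m)_+\Big)
\le(1+e^{-m})^{\#\cK}\le e.
$$
The claim follows from Markov's inequality.
\end{proof}

For a rectangle $Q\subset\R^2$ we use the norm
$$
\|u\|_{\mathcal Z(Q)}=\sup_Q|u|+\sup_{(t,x)\ne(s,y)\in Q}
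\frac{|u(t,x)-u(s,y)|}{|t-s|^{1/5}+|x-y|^{2/5}}.
$$

\begin{lemma}\label{holder}
Let $u$ be an equilibrium solution for $\mu_L$, $2\le L\le\infty$. For $T\ge1$
and $\lambda\ge\lambda_0(T)$,
$$
\mathbb P\big(\|u\|_{\mathcal Z([-T,T]\times[-2e^\lambda,2e^\lambda])}
>\lambda^{p+1}\big)\le e^{-3\lambda}.
$$
\end{lemma}

\begin{proof}
On an interval $I=[x_0,x_1]$ of length at most one, the law of $u(t)$ is
bounded by $C\Omega(\phi(x_0))\mathcal W_I$. Hence, for $r\ge2$ and
$|x-y|\le1$,
$$
\|u(t,x)\|_{L^r(\mathbb P)}\lesssim r,\qquad
\|u(t,x)-u(t,y)\|_{L^r(\mathbb P)}\lesssim r|x-y|^{1/2}.
$$
Since $i\partial_tS_Ku=-\partial_x^2S_Ku+S_KF(u)$, it follows that
$$
\|(u-S_Ku)(t,x)\|_{L^r(\mathbb P)}\lesssim rK^{-1/2},\qquad
\|\partial_tS_Ku(t,x)\|_{L^r(\mathbb P)}\lesssim r^pK^{3/2}.
$$
For $0<|t-s|\le1$, the choice $K=|t-s|^{-1/2}$ gives
$\|u(t,x)-u(s,x)\|_{L^r(\mathbb P)}\lesssim r^p|t-s|^{1/4}$.

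Kolmogorov's chaining argument, on parabolic dyadic grids, now shows that for
every unit square $Q$ and $r\ge60$,
$$
\big\|\|u\|_{\mathcal Z(Q)}\big\|_{L^r(\mathbb P)}
\lesssim r^p\sum_{j\ge0}2^{j(\frac3r+\frac25-\frac12)}\lesssim r^p.
$$
With $r=\lambda$, the probability that $\|u\|_{\mathcal Z(Q)}>c\lambda^{p+1}$
is at most $(C/\lambda)^\lambda$. We sum over $O(Te^\lambda)$ overlapping unit
squares.
\end{proof}

\subsection{The periodic flow}\label{ss:per}
The following fact is essentially known \cite{B94}; see also
\cite[Appendix]{ST}. We recall the argument, since our $p$ need not be an odd
integer.

\begin{lemma}\label{periodic}
Let $2\le L<\infty$. For $\mu_L$-almost every $\phi$ there is a unique
$L$-periodic solution $\Phi_L(t)\phi$ with initial datum $\phi$. If $\phi$ has
law $\mu_L$, it is an equilibrium solution for $\mu_L$.
\end{lemma}

\begin{proof}
Periodic solutions are locally bounded, so uniqueness follows from Gronwall's
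lemma in $L^2$. Let $\Pi_K$ be the projection on the Fourier modes $|n|\le K$.
By Liouville's theorem and the conservation laws, the flow of
$i\partial_tu+\partial_x^2u=\Pi_KF(\Pi_Ku)$ preserves the probability measure
proportional to $\exp(-\frac1{p+1}\int_0^L|\Pi_K\phi|^{p+1})d\gamma_L$. This
measure tends to $\mu_L$ in total variation.

Let $v_K$ be the projection by $\Pi_K$ of the solution with datum $\phi$. The
moments of $\|\Pi_K\phi\|_{C^{2/5}}$ under $\gamma_L$ are bounded in $K$. By
invariance, the variables $\int_{-T}^T\|v_K\|_{C^{2/5}}^r\,dt$ are therefore
tight under $\mu_L$, for every $r<\infty$. For $K<K'$ and $|t|\le T$,
\begin{multline*}
\|v_{K'}(t)-v_K(t)\|_{L^2}\le
\exp\Big(C\int_{-T}^T\big(\|v_K\|_{L^\infty}^{p-1}
+\|v_{K'}\|_{L^\infty}^{p-1}\big)\Big)\\
\times\Big(\|(1-\Pi_K)\phi\|_{L^2}
+CK^{-1/3}\int_{-T}^T\|v_{K'}\|_{C^{2/5}}^p\Big).
\end{multline*}
So $v_K$ converges in probability in $C([-T,T];L^2)$. The limit $u$ satisfies
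\eqref{NLS}, and $u(t)$ has law $\mu_L$. In particular
$u\in L^r_{\rm loc}(\R;C^{2/5})$ almost surely, for all $r<\infty$. The
function $(S_{2K}-S_K)u$ is then $O(K^{-2/5})$ in $L^r_{\rm loc}L^\infty_x$,
and its time derivative is $O(K^2)$ in the same space. Taking $r$ large, we see
that $S_{2^j}u$ converges locally uniformly, so that $u$ is continuous.
\end{proof}

\section{Deterministic estimate on the peaks}\label{s:peaks}

We set $\delta=10^{-3}$ if $p\ge5$, and
$\delta=\min(10^{-3},\frac{5-p}{p+3})$ if $p<5$. The parameters are those of
\eqref{param}. This section is devoted to the following statement.

\begin{proposition}\label{peaks}
Let $3\le p\le\frac{28}5$ and $C_2\ge1$. Let $u$ be a solution, $J=[t_0,t_1]$
an interval of length at most $\tau$, and $\cK$ a block such that
\begin{equation}\label{hyp}
\sum_{k\in\cK}\big(\cE_k(u(t))-C_2m\big)_+\le C_2\lambda
\qquad\text{for all }t\in J.
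\end{equation}
Let $\cK'$ be $\cK$ without its first two and its last two elements, and let
$B=\bigcup_{k\in\cK'}I_k$. If $\lambda$ is large enough, then
$$
\int_J\|u(t)\|_{L^\infty(B)}^{p-1}\,dt\lesssim\tau\lambda^{1-\delta}.
$$
The implicit constant and the lower bound on $\lambda$ depend only on $p$ and
$C_2$.
\end{proposition}

Throughout the proof we write $v=S_Nu$ and $\cC=\cC_N(u)$, so that
\begin{equation}\label{eqv}
iv_t+v_{xx}=F(v)+\cC.
\end{equation}
For $k\in\cK'$, let
$$
I_k^*=I_{k-1}\cup I_k\cup I_{k+1},\qquad
\cE_k^*(t)=m+\sum_{|k'-k|\le2}\cE_{k'}(u(t)).
$$
Let $\chi_k\in C_c^\infty(I_k^*;[0,1])$ be equal to $1$ on $I_k$, with
$|\chi_k'|\lesssim\ell^{-1}$ and $|\chi_k''|\lesssim\ell^{-2}$. By \eqref{hyp},
\begin{equation}\label{budget}
\sum_{k\in\cS}\cE_k^*(t)\lesssim\lambda+m\,\#\cS
\qquad\text{for all }\cS\subset\cK',\ t\in J.
\end{equation}
In particular $\cE_k^*\lesssim\lambda$.

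\subsection{Bounds at fixed time}

\begin{lemma}\label{fixed}
Let $k\in\cK'$, $t\in J$ and $\cE=\cE_k^*(t)$. With all norms taken on $I_k^*$,
\begin{gather}
\|v_x\|_{L^2}^2+\|v\|_{L^{p+1}}^{p+1}\lesssim\cE,\qquad
\|u-v\|_{L^\infty}\lesssim\lambda^{\frac3{25}},\qquad
\|v\|_{L^\infty}\lesssim\lambda^{\frac2{p+3}},\label{f1}\\
\|\cC\|_{L^2}\lesssim\ell^{-1}\cE^{1/2},\qquad
\|v_t\|_{L^2}\lesssim N\cE^{1/2}.\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
At each point, $\omega=\omega_Nu(t)$ is at most the sum of the oscillations of
$u(t)$ on three consecutive intervals $I_{k',i}$. Therefore
$$
\|\omega\|_{L^2}\lesssim N^{-1}\cE^{1/2},\qquad
\|\omega\|_{L^\infty}\lesssim N^{-1/2}\cE^{1/2}\lesssim\lambda^{3/25}.
$$
Lemma~\ref{comm} and Jensen's inequality give the first two bounds in
\eqref{f1}. The third follows from Lemma~\ref{GN}, because
$\ell^{-2/(p-1)}\le\lambda^{2/(p+3)}$.

For $p\le\frac{28}5$ we have $\frac3{25}<\frac2{p+3}$ and
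$\frac{2(p-2)}{p+3}\le\frac{36}{43}<\frac{21}{25}$. So Lemma~\ref{comm} gives
$$
\|\cC\|_{L^2}\lesssim\lambda^{\frac{21}{25}}\|\omega\|_{L^\infty}
\|\omega\|_{L^2}\lesssim\lambda^{\frac{21}{25}+\frac3{25}-\frac{19}{25}}
\cE^{1/2}=\ell^{-1}\cE^{1/2}.
$$
Finally $\|v_{xx}\|_{L^2}\lesssim N\cE^{1/2}$ and
$\|F(v)\|_{L^2}\lesssim\lambda^{(p-1)/(p+3)}\cE^{1/2}$. As
$\frac{p-1}{p+3}<\frac{19}{25}$, the bound on $v_t$ follows from \eqref{eqv}.
\end{proof}

If $p<5$, Proposition~\ref{peaks} is already a consequence of \eqref{f1}. For
the rest of this section we assume that $5\le p\le\frac{28}5$, and we set
$$
\theta=\frac2{p+1}\le\frac13,\qquad A=\lambda^{\frac{1-\delta}{p-1}}.
$$
Note that $\ell A^{(p-1)/2}\ge1$. Hence Lemma~\ref{GN} applies on any cell
where $|v|$ reaches the value $A$.

\subsection{Counting the cells visited by a peak}
Each cell carries an energy of order $m$, even if nothing happens there. We can
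therefore use the Morawetz identity in at most $O(\lambda/m)$ cells. The next
lemma shows that this is enough.

\begin{lemma}\label{count}
Let $\cS=\{k\in\cK':\max_{J\times I_k}|v|\ge A\}$. Then
$$
\#\cS\lesssim\lambda^{11/25},\qquad
\sup_{t\in J}\sum_{k\in\cS}\cE_k^*(t)\lesssim\lambda.
$$
\end{lemma}

\begin{proof}
Consider the local energies
$$
e_k(t)=\int\chi_k\Big(\frac12|v_x|^2+\frac1{p+1}|v|^{p+1}\Big)dx
\lesssim\cE_k^*(t).
$$
Since $F(v)-v_{xx}=iv_t-\cC$, an integration by parts gives
$$
e_k'=-\int\chi_k\re(\ov\cC v_t)\,dx-\int\chi_k'\re(\ov{v_x}v_t)\,dx.
$$
By Lemma~\ref{fixed}, $|e_k'|\lesssim N\ell^{-1}\cE_k^*$.

Let $h=\lambda^{23/25}$ and $\cS_t=\{k\in\cK':e_k(t)>h\}$. By \eqref{budget} we
have $h\,\#\cS_t\lesssim\lambda+m\,\#\cS_t$. Since $m=o(h)$, this implies
$h\,\#\cS_t\lesssim\lambda$, and then \eqref{budget} gives
\begin{equation}\label{hot}
\sum_{k\in\cS_t}\cE_k^*(t)\lesssim\lambda,\qquad t\in J.
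\end{equation}
If $k\in\cS$, Lemma~\ref{GN} shows that $e_k\gtrsim A^{(p+3)/2}$ at some time
in $J$. We have
$$
(1-\delta)\frac{p+3}{2(p-1)}\ge(1-\delta)\frac{43}{46}>\frac{23}{25},
$$
so $e_k\ge2h$ at that time. Consequently
$$
h\le\max_J\,(e_k-h)_+\le(e_k(t_0)-h)_+
+\int_J|e_k'(t)|\,\mathbf 1_{k\in\cS_t}\,dt.
$$
We sum over $k\in\cS$ and use \eqref{hot} to obtain
$$
h\,\#\cS\lesssim\lambda(1+\tau N\ell^{-1})\lesssim\lambda^{34/25}.
$$
This is the first claim. It gives $m\,\#\cS\lesssim\lambda$, so the second
claim follows from \eqref{budget}.
\end{proof}

\subsection{The localized Morawetz identity}
Let $\rho=|v|^2$ and $j=2\im(\ov vv_x)$. For $k\in\cK'$, define
$$
\Psi_k(t)=\iint_{y<x}\chi_k(y)\rho(t,y)\,\chi_k(x)j(t,x)\,dy\,dx,\qquad
X_k(t)=\int_{I_k}\big(\rho_x^2+|v|^{p+3}\big)dx.
$$

\begin{lemma}\label{mor}
For $k\in\cK'$ and $t\in J$,
$$
X_k\le\Psi_k'+C\ell^{-\theta}(\cE_k^*)^{1+\theta},\qquad
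|\Psi_k|\lesssim\ell^{\frac{3(1-\theta)}2}(\cE_k^*)^{\frac{1+3\theta}2}.
$$
\end{lemma}

\begin{proof}
Write $\chi=\chi_k$, $\cE=\cE_k^*$ and $M=\ell^{1-\theta}\cE^\theta$. All norms
are taken on $I_k^*$. H\"older's inequality and \eqref{f1} give
$\|v\|_{L^2}^2\lesssim M$. Since $\cE\ge m\ge\ell^{-2}$ and
$\theta\le\frac13$, we have $M\le\ell^2\cE$, that is
$M/\ell\le(M\cE)^{1/2}$. Using also
$\|\rho\|_{L^\infty}\lesssim M/\ell+\|\rho_x\|_{L^1}$ and Lemma~\ref{fixed}, we
get
\begin{equation}\label{ME}
\|j\|_{L^1}+\|\rho_x\|_{L^1}+\|\rho\|_{L^\infty}+\ell\,\|v\cC\|_{L^1}
\lesssim(M\cE)^{1/2}.
\end{equation}
Let $\sigma(x)=\int_{-\infty}^x\chi\rho$. Then $0\le\sigma\lesssim M$ and
$\Psi_k=\int\chi\sigma j$. Hence $|\Psi_k|\lesssim M^{3/2}\cE^{1/2}$, which is
the second claim.

Set $P=4|v_x|^2+c_p|v|^{p+1}$, where $c_p=\frac{2(p-1)}{p+1}\ge1$. The local
balance laws for \eqref{eqv} read
\begin{align*}
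\rho_t+j_x&=2\im(\ov v\cC),\\
j_t+\partial_x\big(P-\rho_{xx}+2\re(\ov v\cC)\big)&=4\re(\ov\cC v_x).
\end{align*}
The first one gives $\sigma_t=-\chi j+r$, with
$$
r(x)=\int_{-\infty}^x\big(\chi'j+2\chi\im(\ov v\cC)\big),\qquad
\|r\|_{L^\infty}\lesssim\ell^{-1}(M\cE)^{1/2}.
$$
Since $(\chi\sigma)_x=\chi^2\rho+\chi'\sigma$, we find
\begin{multline*}
\Psi_k'=-\int\chi^2j^2+\int\chi jr
+\int(\chi^2\rho+\chi'\sigma)\big(P-\rho_{xx}+2\re(\ov v\cC)\big)\\
+4\int\chi\sigma\re(\ov\cC v_x).
\end{multline*}
We integrate by parts in the term containing $\rho_{xx}$, and we use the
identity $4\rho|v_x|^2-j^2=\rho_x^2$. The result is
$$
\Psi_k'=\int\chi^2\big(2\rho_x^2+c_p|v|^{p+3}\big)+\mathcal R,
$$
where
\begin{align*}
\mathcal R={}&\int\chi jr+\int\chi'\sigma P
+\int(3\chi\chi'\rho+\chi''\sigma)\rho_x\\
&+2\int(\chi^2\rho+\chi'\sigma)\re(\ov v\cC)
+4\int\chi\sigma\re(\ov\cC v_x).
\end{align*}
By \eqref{ME}, Lemma~\ref{fixed} and $\sigma/\ell\lesssim(M\cE)^{1/2}$, each of
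these five terms is $O(M\cE/\ell)$. As
$M\cE/\ell=\ell^{-\theta}\cE^{1+\theta}$, the first claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{peaks}}
Let $\cS$ be as in Lemma~\ref{count}. For each $t\in J$,
$$
\ell^{-\theta}\sum_{k\in\cS}(\cE_k^*)^{1+\theta}
\lesssim\ell^{-\theta}\lambda^{1+\theta}=\lambda^{1+\frac65\theta}.
$$
Since $1+3\theta\le2$, H\"older's inequality gives
$$
\sum_{k\in\cS}|\Psi_k|\lesssim\ell^{\frac{3(1-\theta)}2}
(\#\cS)^{\frac{1-3\theta}2}\lambda^{\frac{1+3\theta}2}
\lesssim\lambda^{\frac{21}{50}+\frac{57}{50}\theta}=\tau\lambda^\kappa,
\qquad\kappa:=\frac{51}{50}+\frac{57}{50}\theta.
$$
We have $1+\frac65\theta\le\kappa$ because $\theta\le\frac13$. Integrating the
inequality of Lemma~\ref{mor} over $J$, we obtain
\begin{equation}\label{sumX}
\int_J\sum_{k\in\cS}X_k(t)\,dt\lesssim\tau\lambda^\kappa.
\end{equation}
Next we check that
\begin{equation}\label{numer}
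\kappa<(1-\delta)\frac{p+7}{2(p-1)},\qquad\text{so that}\qquad
\lambda^\kappa\le A^{\frac{p+7}2}.
\end{equation}
The right side of the first inequality minus the left side decreases with $p$,
since its derivative is $-4(1-\delta)(p-1)^{-2}+\frac{57}{25}(p+1)^{-2}$. At
$p=\frac{28}5$ we have $\kappa<1.366$ and $(1-\delta)\frac{63}{46}>1.368$. This
proves \eqref{numer}.

Let $a(t)=\|v(t)\|_{L^\infty(B)}$. If $a(t)\ge A$, the maximum is attained in a
cell $I_k$ with $k\in\cS$, and Lemma~\ref{GN} gives
$a(t)^{(p+7)/2}\lesssim X_k(t)$. Since $p-1<\frac{p+7}2$, in all cases
$$
a(t)^{p-1}\le A^{p-1}\Big(1+CA^{-\frac{p+7}2}\sum_{k\in\cS}X_k(t)\Big).
$$
By \eqref{sumX} and \eqref{numer},
$\int_Ja^{p-1}dt\lesssim\tau A^{p-1}=\tau\lambda^{1-\delta}$. Finally
$\|u-v\|_{L^\infty(B)}\lesssim\lambda^{3/25}\le A$ by \eqref{f1}, so the same
bound holds for $u$. \qed

\section{A localized estimate for the linearized equation}\label{s:lin}

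The difference of two solutions satisfies an equation of the form
\begin{equation}\label{lin}
iw_t+w_{xx}=V_1w+V_2\ov w,\qquad V_1\text{ real valued}.
\end{equation}
The usual $L^2$ estimate involves $\int\|V_2\|_{L^\infty(\R)}dt$. We show that,
when the potentials have some H\"older regularity, the supremum can be
localized. In this section $\|\cdot\|$ is the norm of $L^2(\R)$.

\begin{proposition}\label{linear}
There is an absolute constant $C_0\ge1$ with the following property. Let
$J=[t_0,t_1]$ with $|J|\le1$, and let $H\ge1$, $Y\ge0$ and
$\Lambda\ge(C_0He^Y)^{40}$. Assume that $V_1,V_2$ have norm at most $H$ in
$C^{1/5}(J\times\R)$, and that
$$
\int_J\|V_2(t)\|_{L^\infty(B)}\,dt\le Y
$$
for every interval $B$ of length $\Lambda$. Then every solution
$w\in C(J;L^2(\R))$ of \eqref{lin} satisfies
$$
\max_{t\in J}\|w(t)\|\le4e^Y\|w(t_0)\|.
$$
\end{proposition}

\begin{proof}
Let $G=\max_J\|w\|$ and $K=\Lambda^{1/2}$. Let $\Pi$ be the Fourier multiplier
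with symbol $\psi(\xi/K)$, where $\psi\in C_c^\infty((-2,2);[0,1])$ is even and
equal to $1$ on $[-1,1]$. It commutes with complex conjugation. The functions
$w_1=\Pi w$ and $w_2=w-w_1$ solve \eqref{lin} with the additional source terms
$f$ and $-f$ respectively, where
$$
f=[\Pi,V_1]w+[\Pi,V_2]\ov w.
$$
The H\"older continuity of $V_1,V_2$ and Young's inequality give
$\|f\|\lesssim HK^{-1/5}G$.

\step{Step 1: Low frequencies.}
Choose real cutoffs $\zeta_n$, each supported in an interval $B_n$ of length
$\Lambda$, with
$$
\sum_n\zeta_n^2=1,\qquad\sum_n|\zeta_n'|^2\lesssim\Lambda^{-2},\qquad
\sum_n|\zeta_n''|^2\lesssim\Lambda^{-4}.
$$
The function $\zeta_nw_1$ solves \eqref{lin} with the source
$f_n=\zeta_nf+2\zeta_n'\partial_xw_1+\zeta_n''w_1$. Since $V_1$ is real,
$$
\frac12\frac d{dt}\|\zeta_nw_1\|^2\le\|V_2\|_{L^\infty(B_n)}\|\zeta_nw_1\|^2
+\|f_n\|\,\|\zeta_nw_1\|.
$$
Gronwall's lemma, applied for each $n$ separately, yields
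$$
\|\zeta_nw_1(t)\|\le e^Y\Big(\|\zeta_nw_1(t_0)\|+\int_J\|f_n\|\,ds\Big).
$$
We take the $\ell^2$ norm in $n$. As $\|\partial_xw_1\|\le2KG$ and
$K/\Lambda=K^{-1}$, we obtain
\begin{equation}\label{low}
\|w_1(t)\|\le e^Y\big(\|w(t_0)\|+CHK^{-1/5}G\big).
\end{equation}

\step{Step 2: High frequencies.}
The $L^2$ identity for $w_2$ gives
\begin{equation}\label{high0}
\|w_2(t)\|^2\le\|w(t_0)\|^2
+2\Big|\int_{t_0}^t\!\int\ov{V_2}\,w_2^2\,dx\,ds\Big|+CHK^{-1/5}G^2.
\end{equation}
Extend $V_2$ to all times by its values at the endpoints of $J$. Let $V$ be a
mollification of $\ov{V_2}$ in $(t,x)$ at scale $K^{-1/2}$. Then
$$
|V|\le H,\qquad|V-\ov{V_2}|\lesssim HK^{-1/10},\qquad
|V_t|+|V_x|\lesssim HK^{1/2},\qquad|V_{xx}|\lesssim HK.
$$
The spectrum of $w_2$ lies in $\{|\xi|\ge K\}$. So $y=\partial_x^{-2}w_2$ is
well defined, with $\|y\|\le K^{-2}G$ and $\|y_x\|\le K^{-1}G$. Put
$g=(1-\Pi)(V_1w+V_2\ov w)$, so that $\|g\|\le2HG$ and
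$$
\partial_tw_2=i\partial_x^2w_2-ig,\qquad\partial_ty=iw_2-i\partial_x^{-2}g.
$$
Since $y\in C_tH^2\cap C^1_tL^2$ and $w_2\in C_tL^2\cap C^1_tH^{-2}$, we may
compute
\begin{align*}
\frac d{dt}\int Vyw_2\,dx
&=2i\int Vw_2^2\,dx-i\int Vyg\,dx\\
&\quad+\int\big(V_ty+iV_{xx}y+2iV_xy_x-iV\partial_x^{-2}g\big)w_2\,dx\\
&=2i\int Vw_2^2\,dx+O\big(H^2K^{-1/2}G^2\big).
\end{align*}
Moreover $|\int Vyw_2\,dx|\le HK^{-2}G^2$. We integrate in time and then
replace $V$ by $\ov{V_2}$. This shows that the double integral in \eqref{high0}
is $O(H^2K^{-1/10}G^2)$. Hence
\begin{equation}\label{high}
\|w_2(t)\|\le\|w(t_0)\|+CHK^{-1/20}G.
\end{equation}

Adding \eqref{low} and \eqref{high}, we get
$G\le2e^Y\|w(t_0)\|+Ce^YH\Lambda^{-1/40}G$. If $C_0$ is large enough, the last
term is at most $G/2$.
\end{proof}

\section{Convergence of the whole sequence of periodic solutions}\label{s:conv}

From now on $3\le p\le\frac{28}5$. In addition to \eqref{param}, we set
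$$
D=e^\lambda,\qquad\Lambda=e^{\sqrt\lambda}.
$$

\subsection{Probabilistic a priori estimates}

\begin{definition}\label{reg}
Let $T\ge1$. A solution $u$ is \emph{$(T,\lambda)$-regular} if
\begin{equation}\label{R1}
\|u\|_{\mathcal Z([-T,T]\times[-2D,2D])}\le\lambda^{p+1},
\end{equation}
and if, for all intervals $J\subset[-T,T]$ and $B\subset[-D,D]$ with
$|J|\le\tau$ and $|B|\le\Lambda$,
\begin{equation}\label{R2}
\int_J\|u(t)\|_{L^\infty(B)}^{p-1}\,dt\le\tau\lambda^{1-\delta/2}.
\end{equation}
\end{definition}

The next statement is the place where the invariance of the measure is combined
with the deterministic analysis.

\begin{proposition}\label{apriori}
Let $T\ge1$, $\lambda\ge\lambda_0(T)$ and $e^\lambda\le L\le\infty$. Every
equilibrium solution for $\mu_L$ is $(T,\lambda)$-regular with probability at
least $1-e^{-2\lambda}$.
\end{proposition}

\begin{proof}
For each integer $i$ with $|i|\le D/\Lambda+1$, consider the block
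$$
\cK_i=\{k:I_k\subset[(i-2)\Lambda,(i+2)\Lambda]\}.
$$
There are at most $D$ such blocks, and their cells lie in $[-2D,2D]$. Since
$m\ge\lambda^{14/25}$, we have $\#\cK_i\le4\Lambda/\ell\le e^m$. Also
$4\Lambda\le L/2$.

As $u(t)$ has law $\mu_L$, we may apply Lemma~\ref{excess} to each block at
each of the $O(TD)$ times $t\in D^{-1}\Z\cap[-T,T]$. Together with
Lemma~\ref{holder}, this shows that, outside an event of probability
$O(Te^{-3\lambda})$, the bound \eqref{R1} holds and
$$
\sum_{k\in\cK_i}\big(\cE_k(u(t))-C_1m\big)_+\le C_1\lambda
$$
for all these $i$ and $t$.

Every $t\in[-T,T]$ is within $D^{-1}$ of one of these times. By \eqref{R1},
such a change of time modifies each $\cE_k(u(t))$ by at most
$\lambda^CD^{-1/5}\le1$. Thus \eqref{hyp} holds with $C_2=C_1+1$, for every
block $\cK_i$ and all $t\in[-T,T]$. Any interval $B$ as in Definition~\ref{reg}
is contained in some $[(i-1)\Lambda,(i+1)\Lambda]$, hence in the union of the
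cells of $\cK_i'$. Proposition~\ref{peaks} now gives \eqref{R2} for large
$\lambda$.
\end{proof}

\subsection{A deterministic stability estimate}

\begin{proposition}\label{stab}
Let $T\ge1$ and $\lambda\ge\lambda_0(T)$. Let $u$ and $\tilde u$ be
$(T,\lambda)$-regular solutions such that $u(0)=\tilde u(0)$ on $[-D,D]$. Then
$$
|u-\tilde u|\le D^{-1/40}\qquad\text{on }[-T,T]\times[-D/2,D/2].
$$
\end{proposition}

\begin{proof}
By time reversal it is enough to consider $t\in[0,T]$.

\step{Step 1: The equation for the difference.}
Let $R=D^{5/7}$, $v=S_Ru$ and $\tilde v=S_R\tilde u$. Take smooth cutoffs
$\chi,\tilde\chi$ with values in $[0,1]$, whose derivatives of order $i=1,2$
are $O(D^{-i})$, and such that
$$
\mathbf 1_{|x|\le D/2}\le\chi\le\mathbf 1_{|x|\le3D/4}\le\tilde\chi
\le\mathbf 1_{|x|\le7D/8}.
$$
The function $w=\chi(v-\tilde v)$ vanishes at $t=0$. By \eqref{moll}, it solves
\eqref{lin} with the potentials
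$$
V_1=\frac{p+1}2\,\tilde\chi\int_0^1|z_s|^{p-1}ds,\qquad
V_2=\frac{p-1}2\,\tilde\chi\int_0^1|z_s|^{p-3}z_s^2\,ds,
$$
where $z_s=sv+(1-s)\tilde v$, and with the additional source
$$
f=\chi\big(\cC_R(u)-\cC_R(\tilde u)\big)+2\chi'\,\partial_x(v-\tilde v)
+\chi''(v-\tilde v).
$$
By \eqref{R1}, both $\omega_Ru$ and $\omega_R\tilde u$ are at most
$\lambda^{p+1}R^{-2/5}$ on $[-D,D]$. Lemma~\ref{comm} then gives
\begin{equation}\label{source}
\|f(t)\|_{L^2}\le\lambda^CD^{1/2}\big(R^{-4/5}+D^{-1}R^{3/5}+D^{-2}\big)
\le3\lambda^CD^{-1/14}.
\end{equation}

\step{Step 2: Iteration over short time intervals.}
Let $J\subset[0,T]$ have length at most $\tau$. By \eqref{R1} and \eqref{R2},
the potentials satisfy the hypotheses of Proposition~\ref{linear} on $J$, with
$$
H=\lambda^C,\qquad Y=C\tau\lambda^{1-\delta/2}=C\lambda^{\frac25-\frac\delta2}.
$$
Indeed, the condition $\Lambda\ge(C_0He^Y)^{40}$ holds for large $\lambda$,
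because $\log\Lambda=\lambda^{1/2}$.

We cover any subinterval of $[0,T]$ by at most $2T/\tau$ such intervals. The
real-linear propagator of \eqref{lin} between two times $0\le s\le t\le T$
therefore has norm on $L^2$ at most
$$
(4e^Y)^{2T/\tau}\le\exp\big(CT\lambda^{1-\delta/2}\big).
$$
By Duhamel's formula and \eqref{source}, for $\lambda\ge\lambda_0(T)$,
$$
\max_{0\le t\le T}\|w(t)\|_{L^2}
\le3T\lambda^C\exp\big(CT\lambda^{1-\delta/2}\big)D^{-1/14}\le D^{-1/15}.
$$

\step{Step 3: Uniform bound.}
The norm of $w(t)$ in $C^{2/5}(\R)$ is at most $\lambda^C$. Interpolation gives
$$
\|w(t)\|_{L^\infty}\le\lambda^C\|w(t)\|_{L^2}^{4/9}\le\lambda^CD^{-4/135}.
$$
On $[-D/2,D/2]$ we have $w=v-\tilde v$ and
$|u-v|+|\tilde u-\tilde v|\le2\lambda^{p+1}D^{-2/7}$. Since
$\frac4{135}>\frac1{40}$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Let $\lambda_L=\lfloor\log(L/4)\rfloor$, and fix an integer $T\ge1$. By
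Lemma~\ref{periodic} and Proposition~\ref{apriori}, for large $L$ the solution
$u_L$ is both $(T,\lambda_L)$-regular and $(T,\lambda_L-1)$-regular, outside an
event of probability $O(L^{-2})$. By the Borel--Cantelli lemma, almost surely
this holds for all large $L$.

Let $L$ be large and $L\le L'\le2L$. Then
$\lambda_{L'}\in\{\lambda_L,\lambda_L+1\}$, so $u_L$ and $u_{L'}$ are both
$(T,\lambda_L)$-regular. Their initial data agree on $[-L/4,L/4]$, and
$\frac L{4e}\le e^{\lambda_L}\le\frac L4$. Proposition~\ref{stab} gives
$$
\sup_{|t|\le T,\ |x|\le L/25}|u_L-u_{L'}|\lesssim L^{-1/40}.
$$
Summing along $L,2L,4L,\dots$, we get the same bound for every $L'\ge L$.

Since $T$ is an arbitrary integer, $u_L$ converges almost surely, locally
uniformly on $\R^2$, to a limit $u$ which satisfies \eqref{rate}. This limit is
continuous, solves \eqref{NLS}, and has initial datum $\phi$. The law of $u(t)$
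is the weak limit of the measures $\mu_L$, which is $\mu$ by
Lemma~\ref{equiv}. \qed

\section{Uniqueness and the flow property}\label{s:flow}

We now prove Theorem~\ref{thm2}. Let $\mathcal A$ be the set of solutions $u$
such that, for every integer $T\ge1$, $u$ is $(T,\lambda)$-regular for all
large integers $\lambda$. This set has four properties.

\smallskip
(a) \emph{It is a Borel subset of $C(\R^2;\C)$.} Indeed, the
$(T,\lambda)$-regular solutions form a closed set.

(b) \emph{It is invariant under time translations.} If $u$ is
$(T',\lambda)$-regular and $T'\ge T+|s|$, then $u(\cdot+s)$ is
$(T,\lambda)$-regular.

(c) \emph{Every equilibrium solution for $\mu$ belongs to $\mathcal A$ almost
surely.} This follows from Proposition~\ref{apriori} and the Borel--Cantelli
lemma.

(d) \emph{Two elements of $\mathcal A$ with the same initial datum coincide.}
To see this, let $\lambda\to\infty$ in Proposition~\ref{stab}.

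\smallskip
Define $\Sigma=\{u(0):u\in\mathcal A\}$. We use the Lusin--Souslin theorem
\cite[Section 15.A]{Kechris}: a continuous map between Polish spaces which is
injective on a Borel set sends it to a Borel set, and its inverse there is
Borel. By (a) and (d), the set $\Sigma$ is Borel, and so is the map which sends
$\phi\in\Sigma$ to the unique $u\in\mathcal A$ with $u(0)=\phi$. We set
$\Phi(t)\phi=u(t)$. Assertion (1) of Theorem~\ref{thm2} holds by construction.

By (b), $u(\cdot+s)$ is the element of $\mathcal A$ with initial datum
$\Phi(s)\phi$. Hence $\Phi(s)\Sigma\subset\Sigma$ and
$\Phi(t)\circ\Phi(s)=\Phi(t+s)$. Taking $t=-s$, we see that $\Phi(s)$ is a
bijection of $\Sigma$. This proves (2).

Assertion (4) is a restatement of (c). Finally, we apply (4) to the equilibrium
solution $u$ given by Theorem~\ref{thm1}. Since $u(0)$ has law $\mu$, we get
$\mu(\Sigma)=1$. Since $u(t)=\Phi(t)u(0)$ also has law $\mu$, the map $\Phi(t)$
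preserves $\mu$, which is (3). \qed

\end{document}
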